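\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The generic rigidity of periodic triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 52C25, 05C10.\\
Key words and phrases: rigidity, periodic framework, triangulated surface}

\begin{abstract}
A periodic framework in $\bR^3$ is periodically rigid if it has no nontrivial
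periodic infinitesimal flex, the period lattice being free to deform. It is
shown that generic periodic triangulated surfaces of any genus are periodically
rigid, and the minimally rigid ones are determined. In the triply periodic case
rigidity is shown to persist on every sublattice of odd prime power index, and
on every sublattice whose index avoids a finite set of primes.
\end{abstract}

\maketitle

\section{Introduction}

Gluck \cite{glu} showed that almost every realisation of a triangulated sphere
in $\bR^3$ is infinitesimally rigid, and Fogelsanger \cite{fog} extended this to
all closed triangulated surfaces. The corresponding question for
\emph{periodic} surfaces concerns origami tessellations, corrugated sheets and
triply periodic polyhedra. In this setting a motion is required to remain
periodic but may change the period lattice (Borcea and Streinu \cite{bor-str}).

Generic periodic rigidity in the plane has been characterised by Malestein and
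Theran \cite{mal-the}. In three dimensions the work on surfaces has mostly
concerned doubly periodic planes. Gaifullin and Gaifullin \cite{gai} proved that
the lattice of such a surface never has two degrees of freedom. Power \cite{pow}
constructed the generic ones by vertex splitting and studied their flex modes,
and McInerney et al.\ \cite{mci} analysed their motions by constraint counting.
A surface with several handles in each cell is overbraced, but a count does not
show that it is rigid. Nor does Fogelsanger's theorem apply, since in general a
periodic surface has no finite closed subsurface.

We obtain the periodic form of Fogelsanger's theorem for every genus and every
number of periods. Let $\Gamma\cong\bZ^k$ act on a triangulated surface $S$. The
action is \emph{loopless} if no edge joins two vertices of the same orbit, and
\emph{simple} if, in addition, no vertex has two neighbours in the same orbit.
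An action is simple whenever the quotient is itself a simplicial complex. The
remaining terms are defined in Section 2.

\begin{thm}\label{t:main}
Let $S$ be a $\Gamma$-periodic triangulated surface. Suppose that the action is
simple, or that it is loopless and preserves an orientation. Then every generic
$\Gamma$-periodic placement of $S$ in $\bR^3$ is $\Gamma$-rigid. It is minimally
$\Gamma$-rigid if and only if $S/\Gamma$ is orientable and $S$ is its maximal
abelian cover.
\end{thm}

Thus a closed orientable surface of positive genus, which is always overbraced,
becomes exactly isostatic once translational periods are allowed. Some condition
on loops is needed, as Example \ref{e:fold} shows.

A periodic framework may acquire flexes when the unit cell is enlarged. Whether
generic rigidity survives this was asked by Ross \cite{ros} and by Malestein and
Theran \cite[\S19.5]{mal-the}, who also ask whether it survives for most
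sublattices. For triply periodic surfaces we prove the following.

\begin{thm}\label{t:sub}
Let $S$ be a $\Gamma$-periodic triangulated surface with $\Gamma\cong\bZ^3$,
where the action is loopless and preserves an orientation. Let $p$ be a generic
$\Gamma$-periodic placement in $\bR^3$.
\begin{enumerate}[(i)]
\item There is an integer $N\geq1$ such that $p$ is $\Gamma'$-rigid for every
sublattice $\Gamma'$ whose index is coprime to $N$.
\item If the action is simple, then $p$ is also $\Gamma'$-rigid for every
sublattice $\Gamma'$ whose index is a power of an odd prime.
\end{enumerate}
\end{thm}

This falls short of rigidity on \emph{all} sublattices (ultrarigidity
\cite{mal-the2}), which we leave open.

The proof adapts Whiteley's vertex splitting lemma \cite{whi} and Fogelsanger's
decomposition of a minimal cycle, for which see also \cite{cru-jac-tan}. These do
not carry over directly, because contracting edge orbits creates loops and can
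turn a rigid surface into a flexible one. The new step is to forget the vertices
and retain only the lines spanned by the edge vectors, with parallel edges
allowed to cancel. In this setting every line can be contracted. When $S/\Gamma$
is a simplicial complex, Theorem \ref{t:main} appears also to be deducible from
the hard Lefschetz theorem for manifolds of Adiprasito \cite{adi} and Adiprasito,
Papadakis and Petrotou \cite{app}. We do not use that theory. Our argument is
elementary and works over every field, and it is the case of positive
characteristic which gives Theorem \ref{t:sub}.

In Section 2 we define periodic placements over an arbitrary field. In Section 3
we introduce rigid sets of lines and prove a contraction lemma. Section 4
contains the key result, Theorem \ref{t:circuit}, which states that every circuit
of polygons is rigid. Theorems \ref{t:main} and \ref{t:sub} are deduced in
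Sections 5 and 6.

\section{Periodic surfaces and their placements}

A \emph{$\Gamma$-periodic triangulated surface} is a connected simplicial surface
$S$ without boundary, together with a simplicial action of $\Gamma\cong\bZ^k$
which is free on the vertex set $V$ and has finitely many vertex orbits. Fix
orbit representatives $v_1,\dots,v_n$. The quotient $\Sigma=S/\Gamma$ is a closed
surface, and we write $g=2-\chi(\Sigma)$. By Euler's formula there are $3n-6+3g$
edge orbits.

Let $K$ be a field with prime field $F$. We give $K^3$ the standard bilinear form
$\langle\cdot,\cdot\rangle$ and cross product. For a map $u:V\to K^3$ put
$(\gamma u)(v)=u(\gamma v)$. If $\Gamma'$ is a \emph{sublattice} of $\Gamma$, that
is, a subgroup of finite index, then $u$ is \emph{$\Gamma'$-periodic} if
$\gamma u-u$ is constant for each $\gamma\in\Gamma'$. The constant depends
additively on $\gamma$.

A \emph{$\Gamma$-periodic placement} is a $\Gamma$-periodic map $p:V\to K^3$. We
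write $L\gamma=\gamma p-p$. The placement is \emph{generic} if the $3(n+k)$
coordinates of $p(v_1),\dots,p(v_n)$ and of the periods of a basis of $\Gamma$
are algebraically independent over $F$.

\begin{definition}
A \emph{flex} of $p$ is a map $u:V\to K^3$ such that
\[
\langle p(v)-p(w),u(v)-u(w)\rangle=0\quad\mbox{for every edge }vw.
\]
It is \emph{trivial} if $u=r\times p+t$ for some $r,t\in K^3$. The placement is
\emph{$\Gamma'$-rigid} if every $\Gamma'$-periodic flex is trivial. It is
\emph{minimally $\Gamma$-rigid} if it is $\Gamma$-rigid and ceases to be so when
any edge orbit is deleted.
\end{definition}

Trivial flexes are $\Gamma$-periodic. For a generic placement and a loopless
action they form a space of dimension $6$, since the three vertices of a face are
not collinear.

\begin{lemma}\label{l:transfer}
Suppose that the action is loopless. If a generic $\Gamma$-periodic placement
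over some field is $\Gamma'$-rigid, then so is every generic $\Gamma$-periodic
placement over $\bR$.
\end{lemma}

\begin{proof}
A $\Gamma'$-periodic map is freely specified by its values on representatives of
the $\Gamma'$-orbits and by its periods on a basis of $\Gamma'$. In these
coordinates the flexes form the kernel of a finite matrix whose entries are
integer polynomials in the coordinates of $p$. Rigidity means that the kernel has
dimension at most $6$. A minor which is nonzero over some field is a nonzero
integer polynomial, and so is nonzero at a generic real placement.
\end{proof}

\begin{example}\label{e:fold}
Take the standard triangulation of the plane with vertex set $\bZ^2$, and let
$\Gamma$ be generated by $\alpha=(1,0)$ and $(0,2)$. The horizontal edges are
loops. In any periodic placement the rows are parallel straight lines. Give every
second strip the infinitesimal rotation $L\alpha$ and translate the strips
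between them. This yields a nontrivial $\Gamma$-periodic flex of the generic
placement.
\end{example}

\section{Rigid sets of lines and contraction}

In this section and the next, $F$ is any field, $U$ is a finite dimensional vector
space over $F$, and $K$ is an extension field. A \emph{line} or \emph{plane} is a
subspace of $U$ of dimension $1$ or $2$.

An $F$-linear map $p:U\to K^3$ is \emph{generic} if the coordinates of the images
of a basis are algebraically independent over $F$. The restriction of a generic
map to a subspace is generic. In particular it takes any two independent vectors
to $K$-independent vectors.

Let $E$ be a finite set of lines. A \emph{flex} of $(E,p)$ is an $F$-linear map
$u:U\to K^3$ with $\langle p(a),u(a)\rangle=0$ whenever $a$ lies on a line of $E$.
The flexes form a vector space over $K$. Its dimension is the same for all generic
$p$, and is no larger than for any other $p$ over any extension field.

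We say that $u$ \emph{rotates} a subspace $W$, with \emph{rotation vector} $r$, if
$u(a)=r\times p(a)$ for all $a\in W$. If $p$ is generic and $\dim W\geq2$ then $r$
is unique.

\begin{definition}
Let $E$ span a subspace $W$ of dimension at least $2$. Then $E$ is \emph{rigid}
if, for generic $p$, every flex of $(E,p)$ rotates $W$.
\end{definition}

When $W=U$ this says that the generic flex space has dimension at most $3$.

\begin{lemma}\label{l:plane}
Let $P$ be a plane containing three lines of $E$ and let $u$ be a flex of $(E,p)$.
Then
\begin{equation}\label{e:polar}
\langle p(a),u(b)\rangle+\langle p(b),u(a)\rangle=0\qquad(a,b\in P).
\end{equation}
If $p$ is generic then $u$ rotates $P$.
\end{lemma}

\begin{proof}
The binary quadratic form $a\mapsto\langle p(a),u(a)\rangle$ vanishes on three
distinct lines of $P$. It is therefore zero, and \eqref{e:polar} follows.

Let $a,b$ be a basis of $P$. If $p(a)$ and $p(b)$ are independent, the vanishing
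of the form imposes three independent linear conditions on $(u(a),u(b))\in K^6$.
The pairs $(r\times p(a),r\times p(b))$ form a $3$-dimensional space of solutions,
so there are no others.
\end{proof}

The next lemma plays the role of vertex splitting.

\begin{lemma}\label{l:split}
Let $\ell\in E$ and let $\pi:U\to U/\ell$ be the quotient map. Suppose that
$\pi(E\setminus\{\ell\})$ is rigid, and that there are distinct planes $P_1,P_2$
through $\ell$ each containing three lines of $E$. Then $E$ is rigid.
\end{lemma}

\begin{proof}
We may assume that $E$ spans $U$. Choose a nonzero $a_0\in\ell$, vectors
$a_i\in P_i\setminus\ell$ for $i=1,2$, and a linear functional $\lambda$ on $U$
with $\lambda(a_0)=1$. Let $\bar p:U/\ell\to K^3$ be generic. Since $P_1\neq P_2$,
the vectors $\bar p(\pi a_1)$ and $\bar p(\pi a_2)$ are independent, and we
complete them to a basis of $K^3$ with a vector $w$. For an indeterminate $t$
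define
\[
p_t(a)=\bar p(\pi a)+t\lambda(a)w .
\]
Note that $p_t(a_0)=tw$. By Lemma \ref{l:plane}, every flex $u$ of $(E,p_t)$ over
$K(t)$ satisfies the system
\begin{align*}
\langle p_t(a),u(a)\rangle&=0 &&(a\mbox{ on a line of }E\setminus\{\ell\}),\\
\langle w,u(a_0)\rangle&=0,\\
t\langle w,u(a_i)\rangle+\langle p_t(a_i),u(a_0)\rangle&=0 &&(i=1,2).
\end{align*}
The coefficients are polynomials in $t$. At $t=0$ the last three equations make
$u(a_0)$ orthogonal to a basis, so $u(a_0)=0$. Then $u=\bar u\circ\pi$, where
$\bar u$ is a flex of $(\pi(E\setminus\{\ell\}),\bar p)$.

Thus the solution space at $t=0$ has dimension at most $3$. The same bound then
holds over $K(t)$, and hence for the flexes of a generic map.
\end{proof}

\section{Circuits of polygons and their division}

Let $C(U)=\bigoplus_m m$ be the external direct sum of all the lines $m$ of $U$.
An element $z=(z_m)$ has a finite \emph{support} $\{m:z_m\neq0\}$ and a \emph{sum}
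$\sigma(z)=\sum_m z_m\in U$. For a nonzero vector $a$, let $[a]$ denote the element
whose only nonzero component is $a$.

\begin{definition}
A \emph{polygon} is an element $z\in C(U)$ with $\sigma(z)=0$ whose support spans
a plane. A \emph{circuit} is a finite indexed family of polygons which is
minimally linearly dependent in $C(U)$.
\end{definition}

The support of a polygon has at least three lines, because two independent vectors
cannot sum to zero.

\begin{thm}\label{t:circuit}
The union of the supports of the polygons in a circuit is rigid.
\end{thm}

\begin{proof}
Let $(z_j)_{j\in J}$ be a circuit and let $E$ be the union of the supports. We use
induction on $|J|$. After rescaling the polygons we may assume that
$\sum_{j\in J}z_j=0$.

Let $p$ be generic and let $u$ be a flex of $(E,p)$. By Lemma \ref{l:plane}, $u$
rotates every plane $P$ which contains three lines of $E$, and we write $r(P)$ for
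the rotation vector. This applies to the plane $P_j$ of $z_j$. It suffices to show
that the vectors $r(P_j)$ are all equal.

\emph{Contraction.} Choose $\ell\in E$ and let $J_0=\{j:\ell\subset P_j\}$. Since
the $\ell$-components cancel, $|J_0|\geq2$. The quotient map $\pi:U\to U/\ell$
induces a linear map $\pi_*:C(U)\to C(U/\ell)$, which takes $[a]$ to $[\pi a]$ if
$a\notin\ell$ and to zero otherwise.

If $j\in J_0$ then $\pi(P_j)$ is a line and $\sigma(z_j)=0$, so $\pi_*z_j=0$. If
$j\notin J_0$ then $\pi$ is injective on $P_j$, so $\pi_*z_j$ is a polygon whose
support is the image of that of $z_j$. Therefore
\[
\sum_{j\notin J_0}\pi_*z_j=0
\]
is a linear dependence among polygons in $U/\ell$.

\emph{Division.} Any linear dependence is a sum of dependences of minimal support.
So there are sets $J_1,\dots,J_s\subseteq J\setminus J_0$ (none if $J_0=J$) and
nonzero scalars $c_{ij}$, for $j\in J_i$, with the following properties. Each
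family $(\pi_*z_j)_{j\in J_i}$ is a circuit, and
\begin{equation}\label{e:div}
\sum_{j\in J_i}c_{ij}\,\pi_*z_j=0\quad(1\leq i\leq s),\qquad
\sum_{i:\,j\in J_i}c_{ij}=1\quad(j\notin J_0).
\end{equation}
Put $y_i=\sum_{j\in J_i}c_{ij}z_j$. This is nonzero because $J_i$ is a proper
subset of $J$. Also $\sigma(y_i)=0$ and $\pi_*y_i=0$, and $\ell$ is not in the
support of $y_i$.

Let $\cP_i$ be the nonempty set of planes $\ell+m$ with $m$ in the support of
$y_i$. Since $\pi_*y_i=0$, each $P\in\cP_i$ contains at least two lines of this
support. It also contains $\ell$, so $r(P)$ is defined.

We claim that the vectors $r(P_j)$, for $j\in J_i$, and $r(P)$, for $P\in\cP_i$,
have a common value $r_i$.

Suppose first that $|\cP_i|\geq2$. Let $E_i$ consist of $\ell$ and the supports of
the $z_j$ with $j\in J_i$. The set $\pi(E_i\setminus\{\ell\})$ is rigid by
induction, and each plane of $\cP_i$ contains three lines of $E_i$. By Lemma
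\ref{l:split}, $E_i$ is rigid. So $u$ rotates its span, which contains all the
planes in question.

Suppose now that $\cP_i=\{P\}$. Then $y_i$ is a polygon with plane $P$. The $z_j$
with $j\in J_i$ are independent and the $c_{ij}$ are nonzero, so these polygons
together with $y_i$ form a circuit. It has at most $|J|-|J_0|+1<|J|$ members, and
their supports lie in $E$. By induction $u$ rotates the span of these supports.
The claim follows in both cases.

\emph{Conclusion.} Fix a vector $r$ for which $J(r)=\{j\in J:r(P_j)=r\}$ is
nonempty. By the claim and \eqref{e:div},
\begin{equation}\label{e:class}
x:=\sum_{j\in J(r)}z_j=\sum_{j\in J_0\cap J(r)}z_j+\sum_{i:\,r_i=r}y_i,
\qquad\mbox{while}\qquad
0=\sum_{j\in J_0}z_j+\sum_{i=1}^sy_i .
\end{equation}
Let $m\neq\ell$ be a line and put $P=\ell+m$. A term of the second identity with
nonzero $m$-component is either some $z_j$ with $P_j=P$ or some $y_i$ with
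$P\in\cP_i$. In either case its rotation vector is $r(P)$. So the expression for
$x$ in \eqref{e:class} contains all of these terms or none of them, and $x_m=0$.

Thus $x$ is supported on $\ell$. Since $\sigma(x)=0$ we have $x=0$. The minimality
of the circuit now gives $J(r)=J$.
\end{proof}

\section{The rigidity of periodic surfaces}

Return to a $\Gamma$-periodic surface $S$, with a loopless action, and let $F$ be a
prime field. Put
\[
U=F^n\oplus(F\otimes\Gamma),\qquad x(\gamma v_i)=e_i+\gamma ,
\]
where $e_1,\dots,e_n$ is the standard basis of $F^n$. The $\Gamma$-periodic maps
$V\to K^3$ are exactly the compositions of $x:V\to U$ with $F$-linear maps
$U\to K^3$, and the two notions of genericity agree.

An edge $vw$ spans the line $F(x(w)-x(v))$, which depends only on its orbit. Let
$E$ be the set of these lines. Then the $\Gamma$-periodic flexes of a placement $p$
are the flexes of $(E,p)$.

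We say that $F$ \emph{separates the edges} if distinct edge orbits span distinct
lines. An edge vector has the form $e_j-e_i+\gamma$ with $i\neq j$. So two distinct
orbits span the same line only if they join the same two vertex orbits and the
corresponding distinct elements $\gamma,\gamma'$ agree in $F\otimes\Gamma$. It
follows that $\bQ$ separates the edges, as do all but finitely many of the fields
$\bZ/q$. If the action is simple then every prime field does.

\begin{prop}\label{p:field}
Suppose that the action is loopless and that $F$ separates the edges. Suppose also
that the action preserves an orientation or that $F=\bZ/2$. Then every generic
$\Gamma$-periodic placement over an extension of $F$ is $\Gamma$-rigid.
\end{prop}

\begin{proof}
Orient the faces, coherently and invariantly if $F\neq\bZ/2$. For a face
$f=(a,b,c)$ let
\[
z_f=[x(b)-x(a)]+[x(c)-x(b)]+[x(a)-x(c)].
\]
The vertices $a,b,c$ lie in different orbits, so $z_f$ is a polygon. It depends
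only on the orbit of $f$.

Each edge orbit lies in exactly two face orbits $f,f'$. These are distinct, since a
translation taking one of the two faces at an edge to the other would fix that
edge. As $F$ separates the edges, only $z_f$ and $z_{f'}$ have a nonzero component
on the corresponding line, and these two components are opposite. Hence, summing
over face orbits, $\sum c_fz_f=0$ if and only if $c_f=c_{f'}$ across every edge.
Since $\Sigma$ is connected, this means that $c_f$ is constant.

The polygons $z_f$ therefore form a circuit, and $E$ is rigid by Theorem
\ref{t:circuit}. So for every $\Gamma$-periodic flex $u$ there is a vector $r$ such
that $u-r\times p$ takes equal values at the ends of each edge. As $S$ is connected
this map is constant, and $u$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Proposition \ref{p:field} with $F=\bZ/2$ if the action is simple, and with
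$F=\bQ$ otherwise. Lemma \ref{l:transfer} then shows that generic real placements
are $\Gamma$-rigid.

The $3n-6+3g$ edge constraints thus have rank $3(n+k)-6$, and so the placement is
minimally $\Gamma$-rigid if and only if $k=g$. Since $S$ is connected, $\Gamma$ is
a quotient of $H_1(\Sigma,\bZ)$. This group is $\bZ^g$ if $\Sigma$ is orientable,
and has rank $g-1$ otherwise. So $k=g$ exactly when $\Sigma$ is orientable and
$H_1(\Sigma,\bZ)\to\Gamma$ is an isomorphism.
\end{proof}

\section{Rigidity with respect to sublattices}

From now on $k=3$ and the action is loopless and preserves an orientation. For a
placement $p$ and a sublattice $\Gamma'$, let $\cF$ be the space of
$\Gamma'$-periodic flexes and let $\cT$ be the space of trivial flexes. The group
$\Gamma$ acts on both. If $\gamma\in\Gamma'$ and $u\in\cF$ then $\gamma u-u$ is
constant, so the finite group $\Gamma/\Gamma'$ acts on $\cF/\cT$.

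The following lemma is where three periods are needed.

\begin{lemma}\label{l:fixed}
Let $p$ be a generic $\Gamma$-periodic placement over a field of characteristic
other than $2$. If $u$ is a flex and $\gamma u-u$ is trivial for every
$\gamma\in\Gamma$, then $u$ is $\Gamma$-periodic.
\end{lemma}

\begin{proof}
Let $\gamma_1,\gamma_2,\gamma_3$ be a basis of $\Gamma$. The periods
$L_i=L\gamma_i$ are linearly independent. Write $\gamma_iu-u=r_i\times p+t_i$.
Then $(\gamma_j-1)(\gamma_i-1)u=r_i\times L_j$, and since $\Gamma$ is abelian,
\[
r_i\times L_j=r_j\times L_i .
\]
Taking the product with $L_i$ shows that $r_i$ lies in the span of $L_i$ and $L_j$,
for both values of $j\neq i$. Thus $r_i=\lambda_iL_i$ for some scalar $\lambda_i$,
and the equations become $\lambda_i=-\lambda_j$ for $i\neq j$. Hence
$2\lambda_i=0$, so $r_i=0$ and each $\gamma_iu-u$ is constant.
\end{proof}

We now use the standard fact that a finite $q$-group, acting on a nonzero vector
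space in characteristic $q$, fixes a nonzero vector.

\begin{lemma}\label{l:primepower}
Let $q$ be an odd prime such that $\bZ/q$ separates the edges, and let the index of
$\Gamma'$ be a power of $q$. Then every generic $\Gamma$-periodic placement over
$\bR$ is $\Gamma'$-rigid.
\end{lemma}

\begin{proof}
By Lemma \ref{l:transfer} it suffices to consider a generic placement in
characteristic $q$. If $\cF/\cT$ is nonzero then it contains a nonzero class fixed
by $\Gamma/\Gamma'$. A flex in this class is $\Gamma$-periodic by Lemma
\ref{l:fixed}. It is then trivial by Proposition \ref{p:field}, which is a
contradiction.
\end{proof}

This proves Theorem \ref{t:sub}(ii). For part (i) we follow Malestein and Theran
\cite{mal-the2} in passing to the torsion points of a variety of characters. We use
the following theorem of Laurent \cite{lau}. If $X$ is a Zariski closed subset of
$(\bC^*)^k$, then the torsion points of $X$ lie in a finite union of cosets
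$\zeta T\subseteq X$, where $\zeta$ is a torsion point and $T$ is a connected,
possibly trivial, subtorus.

\begin{proof}[Proof of Theorem \ref{t:sub}(i)]
Regard $p$ as a placement over $\bC$. This does not affect $\Gamma'$-rigidity, since
the flex equations are real. Let $X\subseteq\Hom(\Gamma,\bC^*)\cong(\bC^*)^3$ be the
set of characters $\omega$ for which there is a nonzero flex $u$ with
$\gamma u=\omega(\gamma)u$ for all $\gamma$. This set is Zariski closed, being the
locus where a matrix of Laurent polynomials fails to be injective.

We first show that $p$ is $\Gamma'$-rigid if and only if $X$ contains no nontrivial
character of $\Gamma/\Gamma'$. Note that $(\gamma-1)^2$ annihilates $\cT$ for every
$\gamma\in\Gamma$. So a nonzero flex belonging to a nontrivial character of
$\Gamma/\Gamma'$ is $\Gamma'$-periodic and is not trivial.

Conversely, suppose that $\cF/\cT\neq0$. Then some $u\in\cF\setminus\cT$ is an
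eigenvector modulo $\cT$ for a character $\omega$ of $\Gamma/\Gamma'$. By Lemma
\ref{l:fixed} and Proposition \ref{p:field}, $\omega$ is nontrivial. Choose $\gamma$
with $\omega(\gamma)\neq1$ and put $u'=(\gamma-1)^2u$. Then $u'$ is congruent to
$(\omega(\gamma)-1)^2u$ modulo $\cT$, so $u'\neq0$. For every $\delta\in\Gamma$,
\[
(\delta-\omega(\delta))u'\in(\gamma-1)^2\cT=0 .
\]
Hence $\omega\in X$.

Now let $\zeta_iT_i$ be the cosets given by Laurent's theorem. Choose an odd prime
$q$ such that $\bZ/q$ separates the edges. By Lemma \ref{l:primepower} and the
equivalence above, $X$ has no point of order $q$. A nontrivial torus does have such
points, so any of the cosets which contains the identity consists of the identity
alone.

For each remaining coset let $N_i>1$ be the order of $\zeta_i$ modulo $T_i$. Every
torsion point of that coset has order divisible by $N_i$. Let $N$ be the product of
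the $N_i$. If the index of $\Gamma'$ is coprime to $N$, then no nontrivial character
of $\Gamma/\Gamma'$ lies in $X$, and so $p$ is $\Gamma'$-rigid.
\end{proof}

\end{document}
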